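\documentclass[12pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{array,longtable,makecell}
\usepackage[all]{xy}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem*{maintheorem*}{Main Theorem}
\theoremstyle{remark}
\newtheorem{notation}[equation]{Notation}

\DeclareMathOperator{\Cr}{Cr}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\newcommand{\kk}{\mathbf k}
\newcommand{\PP}{\mathbb P}
\newcommand{\FF}{\mathbb F}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Torus}{\mathbb T}
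\newcommand{\id}{\mathrm{id}}
\newcommand{\Cyc}{\mathrm C}
\newcommand{\Dih}{\mathrm D}
\newcommand{\Sym}{\mathrm S}
\newcommand{\Alt}{\mathrm A}
\newcommand{\Klein}{\mathrm V}
\newcommand{\tP}{\mathsf P}
\newcommand{\tQ}{\mathsf Q}
\newcommand{\dP}{\mathsf{dP}}
\newcommand{\CB}{\mathsf{CB}}

\title[Linearization via discriminants and fixed points]{Linearization in the plane Cremona group via discriminants and fixed points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the Pinardin--Sarikyan--Yasinsky classification of linearizable finite subgroups of the plane Cremona group, without using the classification of Sarkisov links.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{The linearization problem and earlier approaches}\label{sec: intro}

\subsection{An example}
The birational maps of the plane
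\[
\varphi\colon (x,y)\mapsto (y,\,y/x),\qquad \tau\colon (x,y)\mapsto (y,x)
\]
generate a dihedral group $G$ of order $12$, which acts regularly on the del Pezzo surface of degree~$6$. V.~Iskovskikh proved that no birational change of coordinates makes $G$ linear \cite{Isk08}. One can see the reason by looking at the central involution $\varphi^3\colon(x,y)\mapsto(1/x,1/y)$. Its fixed locus on the del Pezzo surface consists of the four points $(\pm1,\pm1)$, and just \emph{one} of them is $G$-invariant. In a linear action of $G$, the central involution fixes a point and a line, which makes \emph{two} invariant components. The number of such components is not changed by equivariant blow-ups. We shall see that this count, together with the fixed points of abelian subgroups, accounts for most of the solution of the linearization problem.

Let $\kk$ be an algebraically closed field of characteristic zero, and let $\Cr_2(\kk)$ be the group of birational self-maps of $\PP^2$. A finite subgroup of $\Cr_2(\kk)$ is \emph{linearizable} if it is conjugate to a subgroup of $\PGL_3(\kk)$. After the work of I.~Dolgachev and V.~Iskovskikh on finite subgroups of $\Cr_2(\kk)$ \cite{DI}, the linearizable ones were determined by A.~Pinardin, A.~Sarikyan and E.~Yasinsky \cite{PSY}.

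\subsection{Birational invariants}
Several obstructions to linearization are known. The oldest one used here is the existence of fixed points for abelian subgroups \cite[Proposition A.2]{RY}. F.~Bogomolov and Yu.~Prokhorov studied the group $\mathrm H^1(G,\Pic(S))$ \cite{BP}, and A.~Elagin, J.~Schneider and E.~Shinder introduced the atoms of the derived category of a $G$-surface \cite{ESS}. None of these three characterizes linearizable actions. B.~Hassett, A.~Kresch and Yu.~Tschinkel reproved Iskovskikh's example by comparing the contributions of the centre to the equivariant Burnside group \cite[Section 7.6]{HKT}. The count above is an elementary form of their idea, and of the incompressible symbols of \cite{KT}.

\subsection{The Sarkisov program}
The proof in \cite{PSY} takes each surface in turn and follows the Sarkisov links starting from it, using Iskovskikh's list of links \cite[Theorem 2.6]{Isk96}. It also draws on rigidity theorems for del Pezzo surfaces and conic bundles, Blichfeldt's classification, Goursat's lemma, the description of minimal groups in degrees $5$ and $6$, a theorem of \cite{Yas} on links of the quadric, and Iskovskikh's example. I.~Cheltsov, Yu.~Tschinkel and Z.~Zhang have since classified the actions on the plane and on the other del Pezzo surfaces up to birational equivalence \cite{CTZ25,CTZ26}. The latter paper takes the result of \cite{PSY} as an input.

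\subsection{The theorem and its proof}
We write $\Cyc_m$ for the cyclic group of order $m$ and $\Dih_m$ for the dihedral group of order $2m$, and we call $\Dih_m$ \emph{odd dihedral} if $m\geqslant 3$ is odd. When $G$ acts on $\PP^1\times\PP^1$, we denote by $G^0$ the subgroup preserving each ruling, and by $H_1,H_2\subset\PGL_2(\kk)$ the groups through which $G^0$ acts on the two factors.

\begin{maintheorem*}
Let $G\subset\Cr_2(\kk)$ be a finite subgroup, regularized on a $G$-Mori fibre space $S\to B$. Then $G$ is linearizable exactly in the following cases.
\end{maintheorem*}

\begingroup\small
\renewcommand*{\arraystretch}{1.35}
\begin{longtable}{|c|l|l|l|}
\hline
$K_S^2$ & Surface $S$ & Group $G$ & Reference\\ \hline
\multicolumn{4}{|c|}{$G$-conic bundles}\\ \hline
$8$ & $\FF_n$, $n$ odd & any & Thm.~\ref{thm: Fn}\\ \hline
$8$ & $\FF_n$, $n>0$ even & \makecell[l]{acts on $B$ through a cyclic\\ or an odd dihedral group} & Thm.~\ref{thm: Fn}\\ \hline
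$8$ & $\FF_0=\PP^1\times\PP^1$ & \makecell[l]{--- both $H_i$ are cyclic\\ --- one $H_i$ is cyclic, one is odd dihedral\\ --- both $H_i$ are odd dihedral, $G$ is dihedral} & Thm.~\ref{thm: F0}\\ \hline
$6^*$ & \makecell[l]{a $G$-del Pezzo quadric\\ blown up at two points} & the groups $H_i$ of the quadric are cyclic & Lem.~\ref{lem: nonminimal}\\ \hline
$5^*$ & any & any & Lem.~\ref{lem: nonminimal}\\ \hline
\multicolumn{4}{|c|}{$G$-del Pezzo surfaces}\\ \hline
$5$ & the quintic surface & $\Cyc_5$ or $\Dih_5$ & Prop.~\ref{prop: dP5}\\ \hline
$6$ & the sextic surface & $\Cyc_6$ or $\Sym_3$ & Prop.~\ref{prop: dP6}\\ \hline
$8$ & $\PP^1\times\PP^1$ & $H_1\simeq H_2$ is cyclic & Prop.~\ref{prop: quadric}\\ \hline
$9$ & $\PP^2$ & any & \\ \hline
\end{longtable}
\endgroup

In \cite{PSY}, the groups acting on $\FF_0$ are written as fibre products $H_1\times_QH_2$, and those in the del Pezzo row of degree $8$ as $(\Cyc_n\times_Q\Cyc_n)_\bullet\Cyc_2$. The two starred rows do not appear there, because the argument of \cite[Section 2.3]{PSY} passes to a $G$-minimal model and these conic bundles are never $G$-minimal. We include them so that the statement holds for every $G$-Mori fibre space.

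The proof has two steps. First, we compute the discriminant of the invariant Picard lattice of a Sarkisov link from both of its ends. This shows that a linearizable $S$ has $K_S^2\geqslant5$ and, with two obvious exceptions, is $G$-birational to a plane \emph{with a fixed point}. Second, we transport fixed-point data from that plane to $S$, and read off the table. The second step involves no links, so we never have to follow a group action along a chain of them.

From the Sarkisov program we take only the existence of a factorization (Theorem~\ref{thm: Sarkisov}). The other inputs are Klein's list of finite subgroups of $\PGL_2(\kk)$ and textbook geometry of surfaces. What is new is the proof of necessity. The linearizing maps are those used in \cite{PSY}, most of them classical, and we construct them again in full.

Section~\ref{sec: surfaces} contains the first step and Section~\ref{sec: groups} prepares the second. Del Pezzo surfaces are treated in Section~\ref{sec: del Pezzo} and Hirzebruch surfaces in Section~\ref{sec: Hirzebruch}.

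\section{Rational $G$-surfaces and their links}\label{sec: surfaces}

\subsection{$G$-Mori fibre spaces}
We refer to \cite[Section 3]{DI} and \cite[Chapter 8]{Dol} for background. A \emph{$G$-surface} is a smooth projective rational surface with a faithful action of a finite group~$G$. Any $G$-birational map of $G$-surfaces is a composition of blow-ups of orbits and their inverses. A $G$-surface is \emph{linearizable} if it is $G$-birational to $\PP^2$ with some action of $G$. This is the same as linearizability of the corresponding subgroup of $\Cr_2(\kk)$.

A \emph{$G$-Mori fibre space} is a $G$-surface $S$ of one of two kinds.
\begin{itemize}
\item[---] A \emph{$G$-del Pezzo surface}: $-K_S$ is ample and $\rk\Pic(S)^G=1$.
\item[---] A \emph{$G$-conic bundle}: $\rk\Pic(S)^G=2$, and $S$ comes with an equivariant morphism to $\PP^1$ each fibre of which is a smooth rational curve or a pair of $(-1)$-curves meeting at a point. There are $8-K_S^2$ singular fibres. Contracting one component in each of them gives a Hirzebruch surface $\FF_n$, so sections exist.
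\end{itemize}

On a $G$-del Pezzo surface every invariant curve is ample. This rules out $\FF_1$ and the surface of degree $7$, which have a $(-1)$-curve preserved by all automorphisms. In degree at most $6$ there are $(-1)$-curves, so $K_S$ is primitive and $\Pic(S)^G=\ZZ K_S$.

\begin{notation}
The \emph{type} of a $G$-del Pezzo surface is $\tP$ for the plane, $\tQ$ for the quadric $\PP^1\times\PP^1$, and $\dP_s$ for a surface of degree $s\leqslant6$. A $G$-conic bundle with $K_S^2=t$ has type $\CB_t$. Thus $\CB_8$ is the type of Hirzebruch surfaces.
\end{notation}

\subsection{The discriminant of a link}
Let $T$ be a $G$-surface with $\rk\Pic(T)^G=2$. By an \emph{end} of $T$ we mean either a $G$-del Pezzo surface from which $T$ is obtained by blowing up one orbit, or $T$ itself with a structure of a $G$-conic bundle.

\begin{theorem}[{Sarkisov factorization, \cite[Theorem 2.5]{Isk96}, \cite[Section 7]{DI}}]\label{thm: Sarkisov}
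Up to $G$-isomorphisms, a $G$-birational map between $G$-Mori fibre spaces is a composition of links $S\dashrightarrow S'$ of the following two kinds:
\begin{enumerate}
\item an elementary transformation of $G$-conic bundles, which blows up an orbit of points lying in distinct smooth fibres and contracts the strict transforms of these fibres;
\item the map between two ends of a del Pezzo surface $T$ with $\rk\Pic(T)^G=2$.
\end{enumerate}
\end{theorem}

Here (2) comprises the links of types I, III and IV, and those of type II over a point. The surface $T$ is del Pezzo because both extremal rays of its invariant cone of curves are $K_T$-negative. Links of kind (1) preserve $K_S^2$, hence the type. To handle kind (2), let $\Delta(T)$ be the absolute value of the determinant of the intersection form on $\Pic(T)^G$.

\begin{lemma}\label{lem: discriminant}
Let $T$ be a $G$-surface with $\rk\Pic(T)^G=2$ and $K_T^2=t$, and let $S$ be an end of~$T$. Then $\Delta(T)$ is given by the table
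\[
\renewcommand*{\arraystretch}{1.3}
\begin{array}{c|c|c|c|c}
\text{type of }S & \tP & \tQ & \dP_s & \CB_t\\ \hline
\Delta(T) & 9-t & 2(8-t) & s(s-t) & 1\text{ or }4
\end{array}
\]
\end{lemma}
\begin{proof}
Suppose that $\eta\colon T\to S$ blows up an orbit, necessarily of length $d=K_S^2-t$. Let $E$ be the exceptional divisor and $L$ a generator of $\Pic(S)^G$. Then $\eta^*L,E$ is an orthogonal basis of $\Pic(T)^G$, so $\Delta(T)=dL^2$. For the types $\tP$, $\tQ$, $\dP_s$ we have $L^2=1,2,s$ respectively.

Suppose that $T$ is a $G$-conic bundle. The class $F$ of a fibre is primitive, since there is a section, so it is part of a basis $F,D$ of $\Pic(T)^G$. As $F^2=0$, we get $\Delta(T)=(F\cdot D)^2$, and $F\cdot D$ divides $F\cdot K_T=-2$.
\end{proof}

The next statement is contained in Iskovskikh's list of links. The lemma gives it directly.

\begin{corollary}\label{cor: graph}
If $t=K_T^2\geqslant1$ and two ends of $T$ have different types, then these types are joined by an edge labelled $t$ in the graph
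\[
\xymatrix@C=3em{
\CB_5\ar@{-}[r]^{5} & \tP\ar@{-}[rr]^{7}\ar@{-}[d]_{8}\ar@{-}[dr]_{4} && \tQ\ar@{-}[r]^{5}\ar@{-}[d]^{6}\ar@{-}[dl]^{3} & \dP_6 & \dP_4\ar@{-}[d]^{3}\\
& \CB_8 & \dP_5 & \CB_6 && \CB_3
}
\]
\end{corollary}
\begin{proof}
We equate two entries of the table. The pairs $(\tP,\tQ)$, $(\tP,\CB_t)$ and $(\tQ,\CB_t)$ give $t=7$, $t\in\{5,8\}$ and $t=6$ respectively. Now let one end have type $\dP_s$, so that $0<t<s\leqslant6$. The other end is not of type $\dP_{s'}$ with $s'\ne s$, because $s(s-t)$ increases with $s$ for $s>t$. Three possibilities remain.
\begin{itemize}
\item[---] Type $\CB_t$: then $s(s-t)\in\{1,4\}$, so $(s,t)=(4,3)$.
\item[---] Type $\tP$: then $(s-1)t=s^2-9$, so $(s,t)=(5,4)$.
\item[---] Type $\tQ$: then $(s-2)t=s^2-16$, so $(s,t)=(5,3)$ or $(6,5)$.\qedhere
\end{itemize}
\end{proof}

\begin{proposition}\label{prop: reduction}
A linearizable $G$-Mori fibre space $S$ has one of the types
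\[
\tP,\quad \tQ,\quad \dP_5,\quad \dP_6,\quad \CB_5,\quad \CB_6,\quad \CB_8.
\]
If its type is neither $\tP$ nor $\CB_5$, then $S$ is $G$-birational to a plane on which $G$ has an orbit of $1$, $2$ or $5$ points, no three of them collinear.
\end{proposition}
\begin{proof}
The listed types form the connected component of $\tP$ in the graph, so the first claim follows from Theorem~\ref{thm: Sarkisov}. For the second, take a chain of links from $S$ to $\PP^2$ and stop it at the first plane. The only neighbour of $\CB_5$ is $\tP$, so the type $\CB_5$ does not occur in this chain. Hence the last link has $t=8$, $7$ or $4$. Its surface $T$ is the blow-up of the plane at an orbit of length $9-t$, and no three of these points are collinear because $T$ is del Pezzo.
\end{proof}

\subsection{Non-minimal conic bundles}
The following fact is due to Iskovskikh \cite{Isk80}. It serves only for the starred rows.

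\begin{lemma}\label{lem: nonminimal}
A $G$-conic bundle $S$ with $K_S^2=5$ is the blow-up of $\PP^2$ at an orbit of length~$4$. One with $K_S^2=6$ is the blow-up of a surface of type $\tQ$ at an orbit of length $2$.
\end{lemma}
\begin{proof}
Being a non-trivial blow-up of some $\FF_n$, the surface $S$ has a section $\Sigma$ with $\Sigma^2<0$. It is not invariant. Otherwise the sum $D$ of the components of singular fibres that meet $\Sigma$ would be invariant, and as $D\cdot F=0$ and $D^2<0$, the classes $K_S,F,D$ would be independent in $\Pic(S)^G$.

Take distinct $\Sigma',\Sigma''$ in the orbit of $\Sigma$, and let $c\leqslant3$ be the number of fibres in which they meet different components. Contract the components of singular fibres that miss $\Sigma'$. On the resulting Hirzebruch surface the two sections differ by a multiple of the fibre, so on $S$ we have $(\Sigma'-\Sigma'')^2=-c$. Thus $2\,\Sigma'\cdot\Sigma''-2\Sigma^2\leqslant3$, which forces $\Sigma^2=-1$ and $\Sigma'\cdot\Sigma''=0$.

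We can therefore contract the orbit of $\Sigma$. The result is a rational surface of invariant Picard rank $1$, hence a $G$-del Pezzo surface. Corollary~\ref{cor: graph}, applied to $T=S$, gives its type.
\end{proof}

\noindent\textbf{Summary.} The Main Theorem is now reduced to the four types $\tQ$, $\dP_5$, $\dP_6$ and $\CB_8$.

\section{Group theory and fixed points}\label{sec: groups}

\subsection{Klein's groups}
The finite subgroups of $\PGL_2(\kk)$ are classically known, see \cite[4.4]{Spr}. Here are the non-trivial ones, with the lengths of their non-free orbits on $\PP^1$:
\[
\renewcommand*{\arraystretch}{1.3}
\begin{array}{c|c|c|c|c}
\Cyc_m & \Dih_m\ (m\geqslant2) & \Alt_4 & \Sym_4 & \Alt_5\\ \hline
1,1 & 2,m,m & 4,4,6 & 6,8,12 & 12,20,30
\end{array}
\]
Let $e(H)$ be the greatest common divisor of the lengths of all orbits of $H$ on $\PP^1$, and put $\Klein_4=\Cyc_2\times\Cyc_2$. We read the following from the list.

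\begin{lemma}\label{lem: Klein}
A finite subgroup $H\subset\PGL_2(\kk)$ fixes a point of $\PP^1$ if and only if it is cyclic. If $H$ is cyclic or odd dihedral, then $e(H)=1$ and $H$ preserves a pair of points. In all other cases $e(H)=2$ and $H$ contains $\Klein_4$.\qed
\end{lemma}

\subsection{Two birational invariants}
In characteristic zero, a finite group acts linearly in suitable formal coordinates at a smooth fixed point. So on a $G$-surface $X$ the stabilizer of a point acts faithfully on the tangent plane, and the fixed locus $X^Z$ of a non-trivial subgroup $Z$ is a disjoint union of points and smooth curves.

\begin{lemma}\label{lem: invariants}
The following are $G$-birational invariants of a $G$-surface $X$:
\begin{enumerate}
\item the existence of a fixed point for a given abelian subgroup $A\subset G$;
\item the number of $G$-invariant connected components of $X^Z$, provided that $G$ is non-abelian and its centre $Z$ is non-trivial.
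\end{enumerate}
\end{lemma}
\begin{proof}
It suffices to consider the blow-up $Y\to X$ of an orbit $O$, with exceptional divisor $E$.

(1) A fixed point of $A$ on $Y$ maps to one on $X$. A fixed point $p\in X$ lifts to $Y$; for $p\in O$ this is because $A$ has an eigenline in $T_pX$.

(2) Strict transform identifies, equivariantly, the components of $X^Z$ not contained in $O$ with the components of $Y^Z$ not contained in $E$. If $|O|>1$, then neither $O$ nor $E$ contains a non-empty connected $G$-invariant subset, and we are done. If $O=\{p\}$, then $T_pX$ is a faithful representation of a non-abelian group, hence irreducible. By Schur's lemma $Z$ acts on it by scalars. Therefore $p$ is an isolated point of $X^Z$ and $E$ is a component of $Y^Z$, so each of them contributes $1$ to the count.
\end{proof}

\subsection{A necessary condition for linearization}
All non-linearizability statements in the rest of the paper follow from the next one.

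\begin{proposition}\label{prop: key}
Let $S$ be a linearizable $G$-Mori fibre space, not of type $\tP$ or $\CB_5$. Then every abelian subgroup of $G$ fixes a point of $S$, and one of the following holds:
\begin{enumerate}
\item[(A)] $G$ is abelian;
\item[(B)] $G$ is odd dihedral;
\item[(C)] $G$ is non-abelian, its centre $Z$ is non-trivial, and exactly two connected components of $S^Z$ are $G$-invariant.
\end{enumerate}
\end{proposition}
\begin{proof}
Consider the plane given by Proposition~\ref{prop: reduction}. We claim that $G$ preserves a point or a line in it. This is clear if the orbit has length $1$ or $2$. An orbit of length $5$ lies on a unique conic, which is smooth and invariant. As $5$ is odd, Lemma~\ref{lem: Klein} shows that $G$ preserves a pair of points of the conic, hence a line.

By Maschke's theorem, applied to the preimage of $G$ in $\SL_3(\kk)$, the plane is therefore $\PP(V\oplus\kk)$, where $\dim V=2$ and $G\subset\GL(V)$. The origin of $V$ is fixed, so Lemma~\ref{lem: invariants}(1) gives the first assertion.

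Let $G$ be non-abelian. Then $V$ is irreducible and $Z$ is the group of scalars in $G$. If $Z\ne\{\id\}$, its fixed locus in the plane consists of the origin and the line at infinity, and (C) follows from Lemma~\ref{lem: invariants}(2). If $Z=\{\id\}$, then $G$ embeds in $\PGL(V)$. Moreover $G$ contains no $\Klein_4$, since every $\Klein_4\subset\GL(V)$ contains $-\id$. Lemma~\ref{lem: Klein} now gives (B).
\end{proof}

\begin{corollary}\label{cor: fixed point}
If $S\not\simeq\PP^2$ is a linearizable $G$-del Pezzo surface, then $G$ is odd dihedral or fixes a point of $S$.
\end{corollary}
\begin{proof}
Only case (C) needs an argument. Invariant curves on $S$ are ample, so any two of them meet. Hence one of the two invariant components of $S^Z$ is a point.
\end{proof}

\section{Linearization on $G$-del Pezzo surfaces}\label{sec: del Pezzo}

\subsection{Degree 8}
The fixed-point form of the following criterion is recorded in \cite{CTZ26}.

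\begin{proposition}\label{prop: quadric}
Let $S=\PP^1\times\PP^1$ with $\rk\Pic(S)^G=1$. Then $H_1\simeq H_2$, and the following are equivalent: \textup{(1)} $G$ is linearizable; \textup{(2)} $H_1$ is cyclic; \textup{(3)} $G$ fixes a point of $S$.
\end{proposition}
\begin{proof}
The group $G$ is generated by $G^0$ and an element $g\colon(x,y)\mapsto(\alpha y,\beta x)$. Since $g$ normalizes $G^0$ and $g^2\in G^0$, we have $H_2=\beta H_1\beta^{-1}$ and $\alpha\beta\in H_1$.

$(1)\Rightarrow(2)$. We apply Corollary~\ref{cor: fixed point}. If $G$ is odd dihedral, its subgroup $G^0$ of index $2$ is cyclic. If $G$ fixes a point, so does $H_1$. Either way $H_1$ is cyclic.

$(2)\Rightarrow(3)$. If $H_1$ fixes $a\in\PP^1$, then both $G^0$ and $g$ fix $(a,\beta a)$.

$(3)\Rightarrow(1)$. Project the quadric $S\subset\PP^3$ from the fixed point.
\end{proof}

In the other two degrees we use a simple observation.

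\begin{lemma}\label{lem: lines}
On a surface of type $\dP_s$, the length of any orbit of $(-1)$-curves is divisible by $s$.
\end{lemma}
\begin{proof}
The sum of the curves in the orbit has class $-aK_S$ with $a\in\ZZ$. Intersecting with $-K_S$, we find that there are $as$ of them.
\end{proof}

\subsection{Degree 5}
The quintic del Pezzo surface is unique up to isomorphism, and its automorphism group is $\Sym_5$.

\begin{proposition}\label{prop: dP5}
A $G$-del Pezzo surface $S$ of degree $5$ is linearizable exactly when $G$ is $\Cyc_5$ or $\Dih_5$.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem: lines}, the group $G\subset\Sym_5$ contains a subgroup $\Cyc_5$. This subgroup is its own centralizer in $\Sym_5$, so either $G=\Cyc_5$ or $G$ has trivial centre. In the latter case a linearizable $G$ is odd dihedral by Proposition~\ref{prop: key}, and so $G\simeq\Dih_5$.

Conversely, let $G$ be $\Cyc_5$ or $\Dih_5$. Let it act faithfully on a smooth conic, and hence on the plane containing the conic. Blow up an orbit of length $5$ on the conic and contract the strict transform of the conic. This gives a linearizable action of $G$ on the quintic del Pezzo surface. It remains to note that all subgroups of $\Sym_5$ isomorphic to $G$ are conjugate.
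\end{proof}

\subsection{Degree 6}
The sextic del Pezzo surface $S$ is the blow-up of $\PP^2$ at the three coordinate points. Its six $(-1)$-curves form a hexagon with complement $U=\{xyz\ne0\}$. One has $\Aut(S)=\Torus\rtimes W$. The diagonal torus $\Torus$ preserves each side and acts simply transitively on~$U$. The stabilizer $W\simeq\Dih_6$ of $[1:1:1]$ acts as the full symmetry group of the hexagon. It is generated by the permutations of coordinates and by its central involution
\[
\iota\colon[x:y:z]\mapsto[1/x:1/y:1/z].
\]

\begin{lemma}\label{lem: rotation}
If $\theta\in\Aut(S)$ induces a symmetry of order $3$ of the hexagon, then $\theta^3=\id$ and $\theta$ has exactly three fixed points in $U$.
\end{lemma}
\begin{proof}
Such a $\theta$ is given by the product of a diagonal matrix and the matrix of a $3$-cycle. This product has characteristic polynomial $\lambda^3-c$ with $c\ne0$, and its eigenvectors have no zero coordinate.
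\end{proof}

\begin{proposition}\label{prop: dP6}
A $G$-del Pezzo surface $S$ of degree $6$ is linearizable exactly when $|G|=6$, that is, when $G$ is $\Cyc_6$ or $\Sym_3$.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem: lines}, the group $G$ is transitive on the six sides of the hexagon.

Suppose that $G$ is linearizable, and apply Corollary~\ref{cor: fixed point}. If $G\simeq\Dih_m$ with $m$ odd, an element of order $m$ induces a symmetry of odd order of the hexagon, which is non-trivial by transitivity. So $m=3$ by Lemma~\ref{lem: rotation}.

Otherwise $G$ fixes a point. By transitivity this point lies in $U$, so after conjugating by $\Torus$ we have $G\subset W$. Thus $|G|=6$ or $G=W$. The involution $\iota$ sends each side to the opposite one, which is disjoint from it, so $S^{\iota}$ consists of the four points $[1:\pm1:\pm1]$. Only one of them is fixed by $W$. Hence $G=W$ contradicts Proposition~\ref{prop: key}.

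Conversely, let $|G|=6$. The normal subgroup $\Cyc_3\subset G$ has three fixed points in $U$ by Lemma~\ref{lem: rotation}, and $G/\Cyc_3\simeq\Cyc_2$ fixes one of them, say $p$. The blow-up of $p$ is a quintic del Pezzo surface. On it, the $(-1)$-curves meeting the exceptional curve are the strict transforms of the three lines joining $p$ to the coordinate points. They are disjoint and their union is invariant. Contracting them gives a surface of degree $8$ and invariant Picard rank $1$, hence of type $\tQ$. There $G^0\simeq\Cyc_3$, and Proposition~\ref{prop: quadric} applies.
\end{proof}

\section{Linearization on Hirzebruch surfaces}\label{sec: Hirzebruch}

Throughout this section $S=\FF_n\to\PP^1$ is a $G$-conic bundle, and $H$ is the group through which $G$ acts on the base. For $n=0$ we have $G=G^0\subset H_1\times H_2$, and we take the fibration to be the first projection, so that $H=H_1$.

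\subsection{Invariant sections}
The construction in the next lemma is that of \cite[Section 6.1]{PSY}; see also \cite{DI} and \cite[Lemma B.15]{Che}.

\begin{lemma}\label{lem: sections}
The fibration has two disjoint invariant sections if and only if $n>0$, or $n=0$ and $H_2$ is cyclic. In that case, for every $n'\geqslant0$ with $n'\equiv n \pmod{e(H)}$, the surface $S$ is $G$-birational over the base to a surface $\FF_{n'}$ with two disjoint invariant sections. In particular, it is then linearizable if $n$ is odd or $e(H)=1$.
\end{lemma}
\begin{proof}
Two disjoint sections $\Sigma_0,\Sigma_1$ differ by a multiple of the fibre $F$, so $\Sigma_0^2=-\Sigma_1^2$, and therefore $n=|\Sigma_0^2|$. For $n=0$ they have the form $\PP^1\times\{y\}$, and two invariant ones exist exactly when $H_2$ is cyclic. For $n>0$ the negative section $\Sigma_0$ is invariant. The sections disjoint from it form the complement of a hyperplane in $|\Sigma_0+nF|$. This is an affine space on which $G$ acts by affine maps, and the barycentre of an orbit is an invariant section $\Sigma_1$.

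Now take an $H$-orbit of length $\ell$ in the base, and perform the elementary transformation at the points of $\Sigma_0$, or of $\Sigma_1$, lying above it. The two sections stay disjoint and invariant, while $\Sigma_0^2$ changes by $-\ell$, respectively $+\ell$. By repeating this we can add any multiple of $e(H)$ to $\Sigma_0^2$. For the last claim, recall that $e(H)\leqslant2$, take $n'=1$, and contract the negative section of $\FF_1$.
\end{proof}

\subsection{The quadric $\FF_0$}

\begin{theorem}\label{thm: F0}
For $n=0$, the group $G$ is linearizable if and only if, up to exchanging the factors, one of the following holds:
\begin{enumerate}
\item $H_2$ is cyclic, and $H_1$ is cyclic or odd dihedral;
\item $H_1$ and $H_2$ are odd dihedral, and $G$ is dihedral.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $G$ be linearizable, and suppose first that one of the $H_i$, say $H_2$, is cyclic. If $H_1$ contained $\Klein_4$, then $G\cap(\Klein_4\times H_2)$ would be an abelian group mapping onto $\Klein_4$, hence without fixed points on $S$. Proposition~\ref{prop: key} forbids this, so (1) holds by Lemma~\ref{lem: Klein}.

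Suppose next that neither $H_i$ is cyclic, so that neither fixes a point. This excludes case (A) of Proposition~\ref{prop: key}. In case (C), the centre $Z$ acts non-trivially on some factor, say the first, and has finitely many fixed points there. An invariant component of $S^Z$ would then project to a fixed point of $H_1$, which is impossible. So $G$ is odd dihedral, and so are its non-cyclic quotients $H_1$ and $H_2$. This is (2).

Conversely, in case (1) the group is linearizable by Lemma~\ref{lem: sections}. In case (2), let $r$ and $s$ be a generating rotation and a reflection of $G$. In each $H_i$ the image of $r$ generates the rotations and the image of $s$ is a reflection. So in suitable coordinates
\[
r\colon(x,y)\mapsto(\omega^ax,\omega^by),\qquad s\colon(x,y)\mapsto(1/x,1/y),
\]
where $\omega$ is a root of unity of odd order. Choose a matrix in $\GL_2(\ZZ)$ taking $(a,b)$ to $(d,0)$, where $d=\gcd(a,b)$. The corresponding monomial birational map commutes with $s$ and conjugates $r$ to $(x,y)\mapsto(\omega^dx,y)$. (This is the Euclidean algorithm of \cite[Section 6.3]{PSY}, done in one step.) The new action falls under case (1).
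\end{proof}

\subsection{The surfaces $\FF_n$ with $n>0$}

\begin{theorem}\label{thm: Fn}
For $n>0$, the group $G$ is linearizable if and only if $n$ is odd or $H$ is cyclic or odd dihedral.
\end{theorem}
\begin{proof}
Sufficiency follows from Lemmas~\ref{lem: Klein} and~\ref{lem: sections}. If $n$ is even, Lemma~\ref{lem: sections} turns $S$ into $\FF_0$ with $H_1=H$ and $H_2$ cyclic. So if $G$ is linearizable, then $H$ is cyclic or odd dihedral by Theorem~\ref{thm: F0}.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Only the seven types in Proposition~\ref{prop: reduction} can be linearizable, and for $\tP$ there is nothing to prove. The types $\tQ$, $\dP_5$ and $\dP_6$ are settled by Propositions~\ref{prop: quadric}, \ref{prop: dP5} and~\ref{prop: dP6}, and $\CB_8$ by Theorems~\ref{thm: F0} and~\ref{thm: Fn}. Finally, Lemma~\ref{lem: nonminimal} reduces $\CB_5$ to $\tP$ and $\CB_6$ to $\tQ$.
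\end{proof}

\begin{thebibliography}{CTZ26}

\bibitem[BP13]{BP} F.~Bogomolov, Yu.~Prokhorov, \emph{On stable conjugacy of finite subgroups of the plane Cremona group, I}, Cent. Eur. J. Math. \textbf{11} (2013), 2099--2105.

\bibitem[Che14]{Che} I.~Cheltsov, \emph{Two local inequalities}, Izv. Math. \textbf{78} (2014), 375--426.

\bibitem[CTZ25]{CTZ25} I.~Cheltsov, Yu.~Tschinkel, Z.~Zhang, \emph{Conjugacy classes of linear actions in the plane Cremona group}, arXiv:2508.09929.

\bibitem[CTZ26]{CTZ26} I.~Cheltsov, Yu.~Tschinkel, Z.~Zhang, \emph{Birational geometry of actions on del Pezzo surfaces}, arXiv:2604.20425.

\bibitem[Dol12]{Dol} I.~Dolgachev, \emph{Classical algebraic geometry: a modern view}, Cambridge University Press, 2012.

\bibitem[DI09]{DI} I.~Dolgachev, V.~Iskovskikh, \emph{Finite subgroups of the plane Cremona group}, in: Algebra, arithmetic, and geometry, Vol.~I, Progr. Math. \textbf{269}, Birkh\"auser, 2009, 443--548.

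\bibitem[ESS25]{ESS} A.~Elagin, J.~Schneider, E.~Shinder, \emph{Atomic decompositions for derived categories of $G$-surfaces}, arXiv:2512.05064.

\bibitem[HKT20]{HKT} B.~Hassett, A.~Kresch, Yu.~Tschinkel, \emph{Symbols and equivariant birational geometry in small dimensions}, arXiv:2010.08902.

\bibitem[Isk80]{Isk80} V.~Iskovskikh, \emph{Minimal models of rational surfaces over arbitrary fields}, Math. USSR Izv. \textbf{14} (1980), 17--39.

\bibitem[Isk96]{Isk96} V.~Iskovskikh, \emph{Factorization of birational maps of rational surfaces from the viewpoint of Mori theory}, Russian Math. Surveys \textbf{51} (1996), 585--652.

\bibitem[Isk05]{Isk08} V.~Iskovskikh, \emph{Two non-conjugate embeddings of $S_3\times\mathbb Z_2$ into the Cremona group II}, arXiv:math/0508484.

\bibitem[KT21]{KT} A.~Kresch, Yu.~Tschinkel, \emph{Equivariant Burnside groups and representation theory}, arXiv:2108.00518.

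\bibitem[PSY24]{PSY} A.~Pinardin, A.~Sarikyan, E.~Yasinsky, \emph{Linearization problem for finite subgroups of the plane Cremona group}, arXiv:2412.12022.

\bibitem[RY00]{RY} Z.~Reichstein, B.~Youssin, \emph{Essential dimensions of algebraic groups and a resolution theorem for $G$-varieties}, with an appendix by J.~Koll\'ar and E.~Szab\'o, Canad. J. Math. \textbf{52} (2000), 1018--1056.

\bibitem[Spr77]{Spr} T.~A.~Springer, \emph{Invariant theory}, Lecture Notes in Math. \textbf{585}, Springer, 1977.

\bibitem[Yas23]{Yas} E.~Yasinsky, \emph{On $G$-birational rigidity of del Pezzo surfaces}, arXiv:2301.07055.

\end{thebibliography}

\end{document}
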